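\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathfrak X}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\m}{Leb}

\title[Statistical stability through recurrence]{Statistical stability
  of families of attracting sets through Poincar\'e recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Araujo's criterion for the statistical
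  stability of robustly expansive families of attracting sets. The
  known argument passes through entropy expansiveness and Bowen's
  bound on the entropy missed by a partition of small diameter. We
  replace both by one observation: two points on the same orbit of a
  flow recur at the same times. Beyond this, only Poincar\'e's
  Recurrence Theorem and textbook properties of the entropy of finite
  partitions are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\phi_t$ be a flow on a compact manifold $M$ with volume $\m$. The
\emph{basin} of an invariant probability measure $\mu$ is
\[
  B(\mu)=\Big\{x\in M:\ \frac1T\int_0^T\delta_{\phi_tx}\,dt
  \xrightarrow[T\to\infty]{}\mu\ \text{ in the weak$^*$ topology}\Big\},
\]
and $\mu$ is \emph{physical} when $\m(B(\mu))>0$. A family of flows is
\emph{statistically stable} if its physical measures vary continuously
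with the parameter.

For geometric Lorenz attractors this property was established by
Alves--Soufi~\cite{AS} and Bahsoun--Ruziboev~\cite{BR}, by way of a
one-dimensional quotient map. Araujo~\cite{Ar} found a criterion that
needs no such reduction: it suffices that the family be robustly
expansive and that its physical measures be the equilibrium states of
a continuous family of potentials. The purpose of this note is to give
a simpler proof of that criterion.

The main difficulty is the upper semicontinuity of entropy. For
expansive homeomorphisms it is easy, because partitions of small
diameter are generators. For the time-one map of an expansive flow,
expansiveness only says that an itinerary determines a point up to a
displacement along its orbit. In~\cite{Ar} this is overcome by showing
that the time-one maps are uniformly entropy expansive and then
quoting a theorem of Bowen~\cite[Theorem 3.5]{Bo}, which rests on
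uniform estimates for spanning sets of dynamical balls. Entropy
expansiveness is also the tool in~\cite{Ar2}
and~\cite[Appendix A]{Co}. Climenhaga--Thompson~\cite[Section 3.1]{CT}
and Shi--Yang--Yang~\cite{SYY} treat weaker forms of expansiveness
for flows by proving extensions of Bowen's theorem. The recent
approach of Liao--Tao--Tong--Yang~\cite{LTTY} is different, but needs
hypotheses on Lyapunov exponents which are not part of the criterion.

We use no dynamical balls, spanning sets or topological entropy. If
$y=\phi_ux$, then $y$ returns close to itself whenever $x$ returns
close enough to itself. So if $x$ is recurrent and a second partition
distinguishes $x$ from $y$, with neither point on its boundary, then
it distinguishes them again in the future. Such a partition cannot add
any entropy.

The principle that recurrence of pairs forces zero entropy is not
ours. We take it from the work of Weiss~\cite{We} and
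Blanchard--Host--Ruette~\cite{BHR}; see Zhang~\cite{Zh} for relative
entropy and Hochman~\cite{Ho} for the history. What we add is its use
along the orbits of a flow, in place of Bowen's theorem, which we have
not found in the literature. The entropy computation that accompanies
it is one half of the classical Pinsker formula. The passage to the
limit is the usual one, as in~\cite[Theorem 8.2]{Wa} and~\cite{Ar}.
Both are written out below.

\subsection{Statements of the results}

Let $\X^r(M)$, $r\ge1$, be the space of $C^r$ vector fields on a
compact Riemannian manifold $M$ with distance $d$. Fix a metric space
$X$, a continuous family $\cG:X\to\X^r(M)$ and a subset $N\subset X$.
We write $\phi^s_t$ for the flow of $\cG(s)$.

\subsubsection{Preliminary definitions}

An open set $U\subset M$ is a \emph{trapping region} for the family if
$\phi^s_t(\overline U)\subset U$ for all $t>0$ and $s\in N$. The
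corresponding \emph{attracting sets}
\[
  \Lambda_s=\bigcap_{t>0}\phi^s_t(\overline U)\subset U
\]
are compact and invariant. Let $\cM_s$ be the set of
$\phi^s$-invariant probability measures supported in $\Lambda_s$.
Given a continuous potential $\psi_s:\Lambda_s\to\RR$, set
\[
  F_s(\nu)=h_\nu(\phi^s_1)+\int\psi_s\,d\nu,\qquad \nu\in\cM_s.
\]
The supremum of $F_s$ is the \emph{pressure} of $\psi_s$, and the
measures attaining it are the \emph{equilibrium states}.

The family is \emph{robustly expansive} if each parameter in $N$ has a
neighborhood $V\subset N$ with the following property. For every
$\epsilon>0$ there is $\delta>0$ such that, whenever $s\in V$,
$x,y\in\Lambda_s$ and $\tau$ is an increasing homeomorphism of $\RR$,
\[
  \sup_{t\in\RR}d(\phi^s_tx,\phi^s_{\tau(t)}y)\le\delta
  \quad\Longrightarrow\quad
  \phi^s_{\tau(t_0)}y\in\phi^s_{[t_0-\epsilon,t_0+\epsilon]}(x)
  \ \text{ for some }t_0\in\RR.
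\]

We only need a weak consequence of this. Following Gura~\cite{Gu}, we
call a flow \emph{$\delta$-separating} on an invariant set $\Lambda$
if any $x,y\in\Lambda$ with $\sup_{t\in\RR}d(\phi_tx,\phi_ty)\le\delta$
lie on the same orbit. Taking $\epsilon=1$ and $\tau(t)=t$ above gives
one $\delta>0$ such that $\phi^s$ is $\delta$-separating on
$\Lambda_s$ for all $s\in V$.

\subsubsection{Statistical stability of equilibrium states}

The criterion is the following.

\begin{maintheorem}[{\cite[Theorem A]{Ar}}]\label{thm:A}
  Let $U$ be a trapping region for $\cG$, and suppose that:
  \begin{enumerate}
  \item for each $s\in N$ there are finitely many ergodic physical
    measures $\mu^s_1,\dots,\mu^s_{k(s)}\in\cM_s$ whose basins cover
    $\m$-almost all of $U$;
  \item for each $s\in N$ there is a potential $\psi_s$ of zero
    pressure whose equilibrium states are the physical measures; that
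    is, $F_s(\nu)\le0$ for all $\nu\in\cM_s$, with equality if and
    only if $\nu$ is physical;
  \item $\Psi(s,x)=\psi_s(x)$ is continuous on
    $W=\{(s,x):s\in N,\ x\in\Lambda_s\}$;
  \item $\cG$ is robustly expansive.
  \end{enumerate}
  If $s_n\to s$ in $N$ and $\mu_n\in\cM_{s_n}$ is physical for each
  $n$, then every weak$^*$ accumulation point of $(\mu_n)$ is a convex
  combination of $\mu^s_1,\dots,\mu^s_{k(s)}$.
\end{maintheorem}

A convex combination of equilibrium states is an equilibrium state,
whereas a proper convex combination of the $\mu^s_i$ is not physical.
When $k(s)>1$, item (2) should therefore be understood in the
following weaker sense:
\begin{enumerate}
\item[(2$'$)] $F_s\le0$ on $\cM_s$, and an \emph{ergodic}
  $\nu\in\cM_s$ has $F_s(\nu)=0$ if and only if it is physical.
\end{enumerate}
We prove the theorem under either form of the hypothesis.

\subsubsection{Semicontinuity of entropy}

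Item (4) enters only through the next statement, in which no
smoothness or finite dimensionality is assumed.

\begin{maintheorem}\label{thm:B}
  Let $\phi^n,\phi$ be continuous flows on a compact metric space $M$,
  with $\phi^n\to\phi$ uniformly on $[0,1]\times M$, and let
  $\delta>0$. Suppose that each $\phi^n$ is $\delta$-separating on a
  compact invariant set $\Lambda_n$, and that $\mu_n$ is a
  $\phi^n$-invariant probability measure supported in $\Lambda_n$. If
  $\mu_n\to\mu$ in the weak$^*$ topology, then $\mu$ is
  $\phi$-invariant and
  \[
    \limsup_{n\to\infty}h_{\mu_n}(\phi^n_1)\le h_\mu(\phi_1).
  \]
\end{maintheorem}

\subsection{Application to Lorenz-like and contracting Lorenz attractors}

In~\cite{Ar}, the statistical stability of singular-hyperbolic
attracting sets and of the Rovella family is deduced by checking the
hypotheses of Theorem~\ref{thm:A}. We do not revisit those
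verifications. We only note that, in place of item (4), it is enough
to check that the flows are $\delta$-separating with a locally uniform
$\delta$.

\subsection{Organization of the text}

In Section~\ref{sec:rec} we show that a partition whose itineraries
determine orbits carries all the entropy. In Section~\ref{sec:stab} we
deduce Theorem~\ref{thm:B} and then Theorem~\ref{thm:A}.

\section{Recurrence and the entropy of a partition}\label{sec:rec}

\subsection{Background on partitions}

Let $f$ be a homeomorphism of a compact metric space $\Lambda$
preserving a Borel probability measure $\mu$. All partitions are
finite and Borel. We write $\xi(x)$ for the atom of $\xi$ containing
$x$, $\partial\xi$ for the union of the boundaries of the atoms, and
$\xi_a^b=\bigvee_{j=a}^bf^{-j}\xi$. The \emph{$\xi$-itinerary} of $x$
is the sequence $(\xi(f^jx))_{j\in\ZZ}$. Recall that
\[
  h_\mu(f,\xi)=\lim_{k\to\infty}\frac1kH_\mu(\xi_0^{k-1})
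  =\inf_{k\ge1}\frac1kH_\mu(\xi_0^{k-1}).
\]
Besides the chain rule and the monotonicity of conditional entropy, we
use two standard facts.
\begin{enumerate}
\item[(E1)] There are partitions $\eta$ of arbitrarily small diameter
  with $\mu(\partial\eta)=0$, and $h_\mu(f,\eta)\to h_\mu(f)$ as
  $\diam\eta\to0$; see \cite[Lemma 8.5 and Theorem 8.3]{Wa}.
\item[(E2)] Let $(\alpha_m)$ be a refining sequence of partitions and
  $\eta$ a partition. Suppose that, for $x,y$ in some Borel set $R$ of
  full measure, $\alpha_m(x)=\alpha_m(y)$ for all $m$ implies
  $\eta(x)=\eta(y)$. Then $H_\mu(\eta\mid\alpha_m)\to0$.
\end{enumerate}
For completeness we recall why (E2) holds. Let
$\pi(x)=(\alpha_m(x))_m\in\prod_m\alpha_m$. By Lusin's Theorem, there
is a full measure set $R_0\subset R$ which is a countable union of
compact sets, on each of which $\pi$ is continuous and $\eta(\cdot)$
is constant. For $A\in\eta$ the set $C=\pi(A\cap R_0)$ is
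$\sigma$-compact, hence Borel, and $A\cap R_0=\pi^{-1}(C)\cap R_0$.
So $A$ belongs, modulo null sets, to the $\sigma$-algebra generated by
the $\alpha_m$. The increasing martingale theorem for conditional
entropy \cite[Theorem 4.7]{Wa} now gives (E2).

\subsection{Itineraries that determine orbits}

\begin{proposition}\label{pr:key}
  Let $\phi_t$ be a continuous flow on a compact metric space
  $\Lambda$, and let $f=\phi_1$. Let $\xi$ be a partition such that
  points with the same $\xi$-itinerary lie on the same orbit of the
  flow. Then $h_\mu(f)=h_\mu(f,\xi)$ for every $f$-invariant
  probability measure $\mu$.
\end{proposition}

\begin{proof}
  By (E1), it is enough to show that $h_\mu(f,\eta)\le h_\mu(f,\xi)$
  for each partition $\eta$ with $\mu(\partial\eta)=0$. Let $R$ be the
  set of points outside $\partial\eta$ that are forward recurrent
  under $f$. By Poincar\'e's Recurrence Theorem, $\mu(R)=1$.

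  Suppose that $x,y\in R$ have the same $\xi$-itinerary and that
  $\eta(f^jx)=\eta(f^jy)$ for all $j\ge1$. Write $y=\phi_ux$ and
  choose $n_i\to+\infty$ with $f^{n_i}x\to x$. Then
  \[
    f^{n_i}y=\phi_u(f^{n_i}x)\longrightarrow\phi_ux=y.
  \]
  Both $x$ and $y$ are interior to their atoms of $\eta$, so for large
  $i$
  \[
    \eta(x)=\eta(f^{n_i}x)=\eta(f^{n_i}y)=\eta(y).
  \]
  Hence (E2) applies, and
  \[
    c_m:=H_\mu\big(\eta\mid\eta_1^m\vee\xi_{-m}^m\big)
    \xrightarrow[m\to\infty]{}0.
  \]

  Fix $m,n\ge1$ and put $\ell=n+m-1$. By the chain rule,
  \begin{align*}
    H_\mu(\eta_0^\ell)
    &\le H_\mu(\xi_{-m}^\ell)+H_\mu(\eta_n^\ell)
      +\sum_{j=0}^{n-1}
      H_\mu\big(f^{-j}\eta\mid\eta_{j+1}^\ell\vee\xi_{-m}^\ell\big)\\
    &\le H_\mu(\xi_0^{n+2m-1})+mH_\mu(\eta)+nc_m,
  \end{align*}
  because the $j$th conditioning partition refines
  $f^{-j}(\eta_1^m\vee\xi_{-m}^m)$. Dividing by $n$ and letting
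  $n\to\infty$ gives $h_\mu(f,\eta)\le h_\mu(f,\xi)+c_m$. Now let
  $m\to\infty$.
\end{proof}

Note that $\mu$ need not be ergodic, that the displacement $u$ need
not be bounded, and that equilibria and periodic orbits require no
separate treatment.

\section{Proof of statistical stability}\label{sec:stab}

\subsection{Semicontinuity of entropy}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  If continuous maps $g_n$ from $M$ to a compact metric space converge
  uniformly to $g$, then $(g_n)_*\mu_n\to g_*\mu$. Taking
  $g_n=\phi^n_t$ with $t\in[0,1]$ shows that $\mu$ is
  $\phi$-invariant. Put $f_n=\phi^n_1$ and $f=\phi_1$.

  A uniformly convergent sequence on $[0,1]\times M$ is
  equicontinuous. So there is $\rho>0$ such that $d(x,y)\le\rho$
  implies $d(\phi^n_tx,\phi^n_ty)\le\delta$ for all $n$ and all
  $t\in[0,1]$. Choose a partition $\xi$ of $M$ with $\diam\xi\le\rho$
  and $\mu(\partial\xi)=0$. Two points of $\Lambda_n$ with the same
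  $\xi$-itinerary under $f_n$ stay $\delta$-close at all real times,
  and so lie on one orbit of $\phi^n$. Proposition~\ref{pr:key},
  applied on $\Lambda_n$, yields for every $k\ge1$
  \begin{equation}\label{eq:finite}
    h_{\mu_n}(f_n)=h_{\mu_n}(f_n,\xi)
    \le\frac1kH_{\mu_n}\Big(\bigvee_{j=0}^{k-1}f_n^{-j}\xi\Big).
  \end{equation}

  Fix $k$. The maps $g_n=(\mathrm{id},f_n,\dots,f_n^{k-1}):M\to M^k$
  converge uniformly to $g=(\mathrm{id},f,\dots,f^{k-1})$. All
  marginals of $g_*\mu$ equal $\mu$, so each product
  $Q=A_0\times\dots\times A_{k-1}$ of atoms of $\xi$ has
  $g_*\mu$-null boundary. Therefore $\mu_n(g_n^{-1}Q)\to\mu(g^{-1}Q)$.
  The sets $g_n^{-1}Q$ form the partition in \eqref{eq:finite}, and
  hence
  \[
    \limsup_{n\to\infty}h_{\mu_n}(f_n)
    \le\frac1kH_\mu\Big(\bigvee_{j=0}^{k-1}f^{-j}\xi\Big)
    \xrightarrow[k\to\infty]{}h_\mu(f,\xi)\le h_\mu(f).\qedhere
  \]
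\end{proof}

\subsection{Statistical stability}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  We first note that, for any parameter $a\in N$, \emph{every physical
  measure $\nu\in\cM_a$ is one of the $\mu^a_i$}. Indeed, $U$ is open
  and $\nu(U)=1$, so the orbit of each point of $B(\nu)$ enters $U$,
  and then stays there. Thus
  $B(\nu)=\bigcup_{j\ge0}\phi^a_{-j}(B(\nu)\cap U)$, which forces
  $\m(B(\nu)\cap U)>0$. By (1), $B(\nu)$ meets some $B(\mu^a_i)$, and
  so $\nu=\mu^a_i$. In particular each $\mu_n$ is ergodic, and
  $F_{s_n}(\mu_n)=0$ under either (2) or (2$'$).

  Pass to a subsequence along which $\mu_n\to\mu$. The flow depends
  continuously on the vector field, and by (4) there is one $\delta>0$
  such that $\phi^{s_n}$ is $\delta$-separating on $\Lambda_{s_n}$ for
  all large $n$. By Theorem~\ref{thm:B}, $\mu$ is $\phi^s$-invariant
  and
  \begin{equation}\label{eq:usc}
    \limsup_{n\to\infty}h_{\mu_n}(\phi^{s_n}_1)\le h_\mu(\phi^s_1).
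  \end{equation}

  The set $S=\{s,s_1,s_2,\dots\}$ is compact, and
  \[
    W\cap(S\times M)=
    \{(a,x)\in S\times M:\ \phi^a_{-t}x\in\overline U\text{ for all }t>0\}
  \]
  is closed in $S\times M$. This closed set carries the measures
  $\delta_{s_n}\times\mu_n$, so it carries their limit
  $\delta_s\times\mu$. That is, $\mu\in\cM_s$. By (3) and Tietze's
  Theorem, $\Psi$ extends continuously from this set to $S\times M$,
  whence $\int\psi_{s_n}\,d\mu_n\to\int\psi_s\,d\mu$. Together with
  \eqref{eq:usc}, this gives
  \[
    0\ge F_s(\mu)\ge\limsup_{n\to\infty}F_{s_n}(\mu_n)=0.
  \]

  Under (2), it follows that $\mu$ is physical, so it is one of the
  $\mu^s_i$. Under (2$'$), let $\mu=\int\nu\,dP(\nu)$ be the ergodic
  decomposition of $\mu$ for the flow. Entropy is the average of the
  entropies of the ergodic components (Jacobs' Theorem
  \cite[Theorem 8.4]{Wa}, applied to $\phi^s_1$ with $\mu$ and with
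  each $\nu$), so $\int F_s(\nu)\,dP(\nu)=F_s(\mu)=0$. Since
  $F_s\le0$, $P$-almost every $\nu$ has $F_s(\nu)=0$. Such a $\nu$ is
  physical, and hence is one of the $\mu^s_i$. Therefore
  $\mu=\sum_iP(\{\mu^s_i\})\,\mu^s_i$.
\end{proof}

\begin{remark}
  The proof is unchanged if item (1) allows countably many measures,
  the convex combination being then countable. The closing remark
  of~\cite{Ar} also mentions a variant in which (4) is replaced by
  robust entropy expansiveness. Our argument does not cover that
  variant, since there an itinerary need not determine an orbit.
\end{remark}

\end{document}
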